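\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\bx}{\pmb{x}}
\newcommand{\bc}{\pmb{c}}
\newcommand{\bM}{\pmb{M}}
\newcommand{\bX}{\pmb{X}}
\newcommand{\MG}{\mathcal{MG}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A dynamical encoding of the geometry of\\ multiplicative coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}
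\maketitle

\begin{abstract}
Corujo and Limic showed that, for finitely many initial masses, the simultaneous breadth-first walk and a Poisson point process encode the evolution of component sizes and surplus counts in the multiplicative random multigraph. We extend this encoding from counts to distances, and from finite systems to the whole entrance boundary. For every Aldous--Limic parameter, one L\'evy-type path, together with Poisson marks and uniform variables, encodes an eternal coalescent of metric measure spaces. The masses do not determine the geometry: lengths can be passed through any subordinator, and each hub can be replaced by an exchangeable random pseudo-metric. We prove that there are no other possibilities. We also give a necessary and sufficient condition for convergence to each of these processes.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and for a vector $\bx\in l^2$ of non-negative masses put $\sigma_k(\bx)=\sum_i x_i^k$. In the multigraph $(\MG^{\bx}(q),q\ge0)$ of Bhamidi, Budhiraja and Wang \cite{BBW}, edges between $i\ne j$ arrive at rate $x_ix_j$, and loops at $i$ arrive at rate $x_i^2/2$. The ordered masses of its components form the \emph{multiplicative coalescent} (MC) of Aldous \cite{Ald}. Recording also their numbers of surplus edges gives the \emph{augmented} MC.

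When $\bx$ is finite, take independent exponential variables $\xi_i$ of rates $x_i$. The excursions above past infima of the \emph{simultaneous breadth-first walks}
\[
Z^{\bx,q}(s)=\sum_i x_i\one_{\{\xi_i/q\le s\}}-s
\]
give the components for all $q$ at once \cite{Lim}. Corujo and Limic \cite[Thm.~1.2]{CL} proved that, once the stretches between excursions are removed, the points of a single Poisson process under the reflected walk give the trajectories of the augmented MC. They asked for a framework in which the finer structure behind these counts has a scaling limit.

Here we encode the components themselves, as metric measure spaces evolving in time. We do so for every version of this evolution that starts at time $-\infty$.

A \emph{block} is a complete separable metric space with a finite non-zero measure of full support. Up to isometry, it is determined by its mass and its \emph{shape}. The shape is the law $\eta$ of the matrix $D=(D_{ab})_{a,b\ge1}$ of distances between independent points drawn from the normalized measure. Weak convergence of shapes to the shape of a block is Gromov--Prokhorov convergence \cite{GPW}.

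A \emph{configuration} $\bM$ is an at most countable collection of blocks, with masses $\bx\in l^2$ and shapes $\eta_i$. The Polish space $\mathbb X$ of configurations carries the topology generated by the \emph{polynomials}
\[
\langle\bM,\phi\rangle=\sum_i x_i^k\,\eta_i(\phi),\qquad k\ge2,\quad \phi\text{ a bounded continuous function of }(D_{ab})_{a,b\le k}.
\]
Convergence in $\mathbb X$ means that, after re-enumeration, the masses converge in $l^2$ and the shapes converge for each block of the limit. To see this, multiply test functions of disjoint sets of indices and apply the Stone--Weierstrass theorem. The same argument shows that the countably many monomials in the $e^{-D_{ab}}$ generate the topology.

Let $\mu$ be the sum of the measures of the blocks. In the \emph{metric multiplicative coalescent} (MMC), considered by Rossignol \cite{Ros}, pairs of points arrive as a Poisson process of intensity $\frac12\mu\otimes\mu\otimes dq$, and the two points of each pair are glued. The blocks of $\bM(q)$ are the completed components of the quotient metric. An MMC is \emph{eternal} if it is indexed by $\RR$. It is \emph{extreme} if in addition its tail $\sigma$-field at $-\infty$ is trivial.

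We now describe the encoding. Let $\mathcal I$ be the parameter set of Aldous and Limic \cite{AL}. It consists of the triples $(\kappa,\tau,\bc)$ with $\kappa\ge0$, $\tau\in\RR$ and $\bc\in l^3$ non-negative and non-increasing, where $\bc\notin l^2$ if $\kappa=0$. Take a Brownian motion $\beta$ and independent exponential variables $\xi_i'$ of rates $c_i$, and set
\begin{align*}
W^t(s)&=\kappa^{1/2}\beta(s)-\tfrac{\kappa}{2}s^2+(t-\tau)s+\sum_i\big(c_i\one_{\{\xi_i'\le s\}}-c_i^2s\big),\\
B^t(s)&=W^t(s)-\inf_{u\le s}W^t(u).
\end{align*}
An index $i$ with $c_i>0$ is a \emph{hub}, located at $\xi_i'$. By an \emph{excursion} of $B^t$ we mean a maximal open interval on which $B^t>0$. The excursions increase with $t$. We draw two kinds of edges between points of $\RR_+$, using independent uniform variables for all choices.
\begin{description}
\item[spanning edges:] Suppose that two disjoint intervals are increasing unions of excursions as time increases to $t$, and that they lie in a common excursion at all times after $t$. At time $t$, join a uniform point of the first to a uniform point of the second.
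\item[surplus edges:] Let $\Lambda$ be an independent unit-rate Poisson process on $\RR_+^2$. For $(s,y)\in\Lambda$, at the time $t$ when $B^t(s)=y$, join $s$ to a uniform point between $s$ and the left end of its excursion.
\end{description}
For $r<t$, let $\bG_{r,t}$ be the multigraph whose vertices are the excursions of $B^r$ and whose edges are those with times in $(r,t]$.

To read distances, take one more unit-rate Poisson process on $\RR_+^2$. Its first coordinates are the \emph{sample points}, and $\cU_\lambda$ is the set of those whose second coordinate is at most $\lambda$. Consider the part of $\bG_{r,t}$ that connects $\cU_\lambda$ and finitely many hubs, with edges of length $1/|r|$. We shall show that it converges almost surely, as $r\to-\infty$, to a finite metric graph. The union of these graphs is the \emph{skeleton} $\bS$. Each edge that it uses becomes a point of $\bS$, called a \emph{mark}, which carries the time of that edge.

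Let $\mathcal S$ be the weak closure of the set of shapes, among laws of matrices with finite entries. Its elements are laws of exchangeable pseudo-metrics whose restrictions to disjoint index sets are independent. Put $f_\theta(D)=1-e^{-\theta D_{12}}$. A parameter $\vartheta=(\kappa,\tau,\bc,\Phi,(\eta_i))$ is \emph{admissible} if $(\kappa,\tau,\bc)\in\mathcal I$, if $\Phi$ is the Laplace exponent of an unkilled subordinator (possibly zero), if $\eta_i\in\mathcal S$ for each hub, and if
\[
\Psi(\theta):=\Phi(\theta)+\sum_i c_i^2\,\eta_i(f_\theta)<\infty,\qquad\theta>0.
\]
Given $\bS$, let $\nu$ be a random measure on $\bS$ with independent increments and $\EE e^{-\theta\nu(A)}=e^{-\Phi(\theta)|A|}$, where $|A|$ denotes length. Independently, give the countable set of directions issuing from hub $i$ a pseudo-metric $D^i$ of law $\eta_i$.

A \emph{trail} is a path that traverses no edge or arc twice. The \emph{decorated length} of a trail $\gamma$ in $\bS$ is $\nu(\gamma)$, plus $D^i(a,b)$ for each passage through a hub $i$ along directions $a$ and $b$. For sample points $u,v$, let $d_t(u,v)$ be the least decorated length of a trail from $u$ to $v$ that avoids the marks later than $t$.

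\begin{theorem}[Encoding the trajectories of the MMC]\label{T:enc}
Let $\vartheta$ be admissible. For each $t$, almost surely, completing the sample points of each excursion of $B^t$ under $d_t$ gives a block. Its measure is the limit of the empirical measures of these points, multiplied by the length of the excursion. The resulting process $(\bM(t),t\in\RR)$ has a c\`adl\`ag modification, which is an eternal MMC.

In the \emph{canonical} case, where $\Phi(\theta)=\theta$ and each $\eta_i$ is the shape of a point,
\[
d_t(u,v)=\lim_{r\to-\infty}|r|^{-1}\operatorname{dist}_{\bG_{r,t}}(u,v)\quad\text{almost surely.}
\]
\end{theorem}

Write $\PP_\vartheta$ for the law of this process. Our second result says that the encoding misses nothing.

\begin{theorem}[All eternal versions]\label{T:class}
The extreme eternal MMCs are exactly the laws $\PP_\vartheta$ with $\vartheta$ admissible, and the constant processes equal to a single point of mass $y\ge0$ (empty if $y=0$). Every eternal MMC is a mixture of these. The law $\PP_\vartheta$ determines $\vartheta$, up to permuting the $\eta_i$ among hubs with equal $c_i$.
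\end{theorem}

Now let $\bM^{(n)}$ be MMCs started from deterministic configurations, finite or infinite, with masses $\bx^{(n)}$ and shapes $\eta_v^{(n)}$. Let $q_n\to\infty$ and abbreviate $\sigma_k=\sigma_k(\bx^{(n)})$. The first condition below is that of \cite{AL}.
\begin{enumerate}[label=\textbf{H.\arabic*}]
\item\label{H1} For some $(\kappa,\tau,\bc)\in\mathcal I$, we have $\sigma_3/\sigma_2^3\to\kappa+\sum_ic_i^3$ and $1/\sigma_2-q_n\to\tau$, and the $j$th largest mass divided by $\sigma_2$ tends to $c_j$ for every $j$.
\item\label{H2} The blocks can be enumerated so that $x_i^{(n)}/\sigma_2\to c_i$ and $\eta_i^{(n)}\to\eta_i$ for each hub $i$. Moreover,
\[
\Psi_n(\theta):=\sigma_2^{-2}\sum_v\big(x_v^{(n)}\big)^2\eta_v^{(n)}(f_\theta)\longrightarrow\Psi(\theta),\qquad\theta>0.
\]
\end{enumerate}

\begin{theorem}[Domains of attraction]\label{T:conv}
Assume \ref{H1}. The processes $(\bM^{(n)}(q_n+t))_t$ converge in law, for the Skorokhod topology on every half-line $[r,\infty)$, if and only if \ref{H2} holds for some admissible $\vartheta$. The limit is then $\PP_\vartheta$.
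\end{theorem}

\begin{corollary}[Graph distances]\label{C:graph}
Let $\bx^{(n)}$ be finite vectors satisfying \ref{H1}. Equip the components of $\MG^{\bx^{(n)}}(q_n+t)$ with their vertex masses and with the graph distance multiplied by $\sigma_2$. As a process in $t$, they converge to the canonical process.
\end{corollary}

\begin{remark}[A link to the surplus counts]
The surplus edges of an excursion of $B^t$ are the points of $\Lambda$ under it, and spanning edges never close a cycle (Proposition \ref{P:graph}). Counting cycles therefore gives back the rule of \cite{CL}, in the eternal setting.
\end{remark}

\begin{example}[Non-canonical geometries]
Take $n$ blocks of mass $n^{-2/3}$, as in the critical Erd\H os--R\'enyi graph. Let $\lfloor n^{2/3}\rfloor$ of them be circles of length one, and let the others be points. Then \ref{H2} holds with $\Phi(\theta)=\EE[1-e^{-\theta U}]$, where $U$ is uniform on $[0,1/2]$. So a vanishing fraction of the blocks produces a compound Poisson geometry on top of the standard MC. For an example with hubs, take any $\bc$ and let $\eta_i$ be the shape of a circle of length $c_i$. This is admissible because $\bc\in l^3$.
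\end{example}

The closest earlier work is that of Broutin and Marckert \cite{BM23}. They encode the canonical process for $\bc=0$ by convex minorants of the Brownian path, prove convergence of the finite-dimensional distributions for the Erd\H os--R\'enyi graph, and suggest an extension to paths with positive jumps. Our two kinds of edges follow their construction and that of \cite{CL}. Rossignol \cite{Ros} obtained process convergence for the Erd\H os--R\'enyi graph, and identified the time reversal as Poisson cutting in the sense of \cite{AP}. That idea lies behind our formula for $d_t$. Section \ref{S:related} discusses further related work.

The paper is organized as follows. Section \ref{S:core} collects known facts and proves a Feller property. Section \ref{S:edges} identifies the law of the encoded edges. Section \ref{S:skel} constructs the skeleton and proves Theorem \ref{T:enc}, the sufficiency in Theorem \ref{T:conv}, and Corollary \ref{C:graph}. Section \ref{S:all} proves Theorem \ref{T:class} and the necessity.

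\section{Cores and the Feller property}\label{S:core}

We rely on the following facts.
\begin{enumerate}[label=\textbf{F.\arabic*}]
\item\label{F1} For $\bx\in l^2$, the component masses of $\MG^{\bx}(q)$ lie in $l^2$, and the MC is a Feller process \cite[Props.~4, 5]{Ald}.
\item\label{F2} The zero set of each $B^t$ is almost surely Lebesgue-null. The ordered excursion lengths $\bX(t)$ of $B^t$ form an eternal MC. Almost surely, as $t\to-\infty$,
\[
|t|^3\sigma_3(\bX(t))\to\kappa+\sum_ic_i^3,\qquad t+1/\sigma_2(\bX(t))\to\tau,\qquad |t|X_j(t)\to c_j.
\]
Every eternal MC is a mixture of these processes and of the constants $(y,0,0,\dots)$. See \cite[Thms.~2--4, Prop.~14]{AL} and \cite[Thm.~1.2]{Lim}.
\item\label{F3} For each parameter in $\mathcal I$ there are finite vectors satisfying \ref{H1}. For any such vectors, with $\tau=0$ and $q_n=1/\sigma_2$, the walk $q_nZ^{\bx^{(n)},q_n}$ converges in law to $W^0$ in the $J_1$ topology. The MC at time $q_n+t$ converges in law to $\bX(t)$ in $l^2$. See \cite[Lemma~8, Prop.~7]{AL} and \cite[Prop.~6]{Lim}.
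\item\label{F4} For finite $\bx$, group the vertices $i$ according to the excursion of $Z^{\bx,q}$ that carries the jump at $\xi_i/q$. As a process in $q$, this partition has the law of the partition of $\MG^{\bx}(q)$ into components. The excursion lengths are the masses of its classes. See \cite[Prop.~5]{Lim} and \cite[\S3]{CL}.
\end{enumerate}

A \emph{sample} of intensity $\lambda$ in $\MG^{\bx}(q)$ attaches to each vertex $v$ a Poisson$(\lambda x_v)$ number of pendant edges, which end at new \emph{leaves}. When the vertices are blocks, the leaves stand for a Poisson process of points with intensity $\lambda\mu$. In computations, a pendant edge behaves like an edge to an extra vertex $0$ of mass $x_0=\lambda/q$.

The \emph{roots} are the leaves and finitely many prescribed vertices. The \emph{core} is the union of the finite connected subgraphs that contain an edge and a root, and in which every vertex other than a root has degree at least two. The rest of a component meeting the core consists of trees that hang from the core. The \emph{nodes} of the core are its roots and its vertices of degree at least three. They cut it into paths, called \emph{segments}.

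By the triangle inequality in the blocks, the MMC distance between two sample points is an infimum over trails. All these trails lie in the core.

\begin{lemma}[Truncation]\label{L:trunc}
Fix $L$, $\lambda$ and the prescribed roots. As $K\to\infty$, the probability that the core of $\MG^{\bx}(L)$ contains a vertex $v>K$ tends to zero, uniformly for $\bx$ in a compact subset of $l^2$. Consequently, if $\bx^{(n)}\to\bx$ in $l^2$, then the cores, with their vertex labels and edge times, converge in total variation.
\end{lemma}

\begin{proof}
Given $\epsilon\le1/2$, choose $K_0$ beyond the prescribed roots so that $L\sum_{v>K_0}x_v^2\le\epsilon$ on the compact set. The expected number of cycles avoiding $[K_0]$ is at most $\sum_{m\ge1}\epsilon^m\le2\epsilon$.

Suppose that there is no such cycle. Then each core vertex $v>K_0$ lies on a path whose interior avoids $[K_0]$ and whose ends, possibly equal, are leaves or lie in $[K_0]$. The expected number of such paths through a vertex larger than $K$ is at most
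\[
L\Big(\frac{\lambda}{L}+\sum_{v\le K_0}x_v\Big)^2\sum_{m\ge1}m\epsilon^{m-1}\cdot L\sum_{v>K}x_v^2,
\]
which tends to zero uniformly. The last assertion follows because the multigraphs restricted to $[K]$ converge in total variation.
\end{proof}

\begin{lemma}[Feller property]\label{L:feller}
The MMC is c\`adl\`ag in $\mathbb X$ and has no fixed time of discontinuity. If the initial configurations converge in $\mathbb X$, then the MMCs converge in law for the Skorokhod topology.
\end{lemma}

\begin{proof}
Let $\bM^K$ be the MMC obtained by keeping only the first $K$ blocks and the edges between them. Regard a discarded point as being at infinite distance from all others. Call a pair of points \emph{bad} if its distances in $\bM$ and $\bM^K$ differ at some time $q\le L$. Let $\Delta$ be the $\mu\otimes\mu$-measure of the bad pairs, and let $m$ be the largest mass in $\bM(L)$.

Given the edges, the number of unordered bad pairs in a sample of intensity one has mean $\Delta/2$ and variance at most $\Delta/2+m\Delta$. It is therefore positive with probability at least $\Delta/(\Delta+2+4m)$. But it vanishes when the core lies in $[K]$. By Lemma \ref{L:trunc} and \ref{F1}, $\Delta\to0$ in probability as $K\to\infty$, uniformly along a convergent sequence of initial states. For a polynomial of degree $k$,
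\[
\sup_{q\le L}\big|\langle\bM(q),\phi\rangle-\langle\bM^K(q),\phi\rangle\big|\le k^2\|\phi\|_\infty m^{k-2}\Delta .
\]
The same bound holds if we use only the edges that arrive strictly before $q$. Hence it suffices to treat finitely many blocks.

In that case, blocks of vanishing mass are negligible. Embed each remaining sequence of blocks in a common space where the measures converge weakly \cite{GPW}. The finitely many edges can be coupled so that, with probability tending to one, their times agree and their endpoints converge. Each polynomial then converges uniformly on $[0,L]$.
\end{proof}

\section{The breadth-first walk and the edges}\label{S:edges}

Changing $\tau$ only shifts time, so we take $\tau=0$. Until the proof of Theorem \ref{T:enc}, the vectors $\bx^{(n)}$ are finite and satisfy \ref{H1} with $q_n=1/\sigma_2$. We put $c_v^n=q_nx_v^{(n)}$, and enumerate the vertices so that $c_i^n\to c_i$ for each hub $i$. In the $n$th system, ``time $t$'' means time $q_n+t$.

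We have
\[
B^t(s)=\sup_{u\le s}\{W^0(s)-W^0(u)+t(s-u)\}.
\]
So $t\mapsto B^t(s)$ is convex and non-decreasing. It has subgradient $s-g_t(s)$, where $g_t(s)$ is the last zero of $B^t$ in $[0,s]$. For almost every $s$, its limits at $-\infty$ and $+\infty$ are $0$ and $\infty$. By the change of variables $y=B^t(s)$, the surplus edges form, given $W^0$, a Poisson process with intensity
\begin{equation}\label{e:surplus}
\one_{\{g_t(s)<s'<s\}}\,ds'\,ds\,dt.
\end{equation}

The jump at $\xi_i'$ has a bounded intensity and the zero set of $B^t$ is null. Hence $B^t(\xi_i'-)>0$ almost surely, and by monotonicity this holds for all $t$ at once. Thus every hub lies inside an excursion, and $B^t$ is bounded away from zero on compact subsets of excursions.

\begin{lemma}[The edges given the components]\label{L:resample}
Let $\bx\in l^2$. Represent vertex $j$ by an interval of length $x_j$, and give the edges of $\MG^{\bx}$ uniform endpoints in these intervals. Condition on the process of partitions into components. Then the edges causing mergers have independent uniform endpoints in the two merging components. The other edges form an independent unit-rate Poisson process on the unordered pairs of points that lie in a common component.
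\end{lemma}

\begin{proof}
For finite $\bx$ this is the usual property of competing Poisson clocks.

In general, fix $k$ and $L$, and consider the edges among the first $k$ intervals up to time $L$. Their asserted conditional law depends only on the partition process restricted to $[k]$, and on the masses of the components involved in its at most $k-1$ mergers. It is continuous in these masses.

Keep only the first $K$ vertices and let $K\to\infty$. By Lemma \ref{L:trunc} with roots $[k]$, the restricted partition process is eventually unchanged. The masses converge by monotonicity. Therefore resampling the edges from the asserted law preserves the joint law of these edges and of the restricted partition process. As $k$ and $L$ are arbitrary, the lemma follows.
\end{proof}

Fix $r$. To avoid ties, enumerate the excursions of $B^r$ in decreasing order of their length multiplied by an independent uniform variable. Let $Y(r)$ be the vector of lengths in this order, and let $h(r)$ list the indices of the excursions containing the hubs. Define $Y^n(r)$ and $h^n(r)$ in the same way from the components of the $n$th system.

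\begin{proposition}[Encoding of the multigraph process]\label{P:graph}
The pair $(Y^n(r),h^n(r))$ converges in law to $(Y(r),h(r))$, in $l^2$ and coordinatewise respectively. Given $(Y(r),h(r))$, the process $(\bG_{r,r+q},q\ge0)$ has the law of $\MG^{Y(r)}$. For each $t>r$, almost surely, the components of $\bG_{r,t}$ are the excursions of $B^t$, and its spanning edges form a spanning forest.
\end{proposition}

\begin{proof}
Put $W_n=q_nZ^{\bx^{(n)},q_n}$. For $q=q_n+t$,
\[
qZ^{\bx^{(n)},q}(s)=\frac{q}{q_n}\Big(W_n\Big(\frac{qs}{q_n}\Big)+ts\Big).
\]
By \ref{F3}, these walks converge to $W^t$, jointly in $t$. The convergence holds jointly with $\xi_i/q_n\to\xi_i'$ for the hubs. Indeed, $J_1$ convergence preserves the times and sizes of large jumps, and the clocks of hubs with equal $c_i$ are asymptotically exchangeable. By Skorokhod's theorem, we may assume that the convergence is almost sure.

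Fix $t$. Let $J_n(s,s')$ and $J(s,s')$ be the indicators that $s$ and $s'$ lie in a common excursion of the $n$th walk and of $B^t$. A compact subinterval of an excursion of $B^t$ eventually lies in one excursion of the walk, so $\liminf J_n\ge J$. Hence $\liminf\iint J_n\ge\iint J$ almost surely. Also $\iint J_n\to\iint J$ in law, by \ref{F3} and \ref{F4}. Together these give $\iint J_n\to\iint J$ in probability, and so $J_n\to J$ in $L^1(\RR_+^2)$ in probability.

Thus each excursion of $B^t$ is matched with an excursion of the walk whose endpoints converge to its own, and the lengths converge in $l^2$. Give matched excursions at time $r$ the same uniform variable. This proves the first assertion.

The excursions of $Z^{\bx^{(n)},q}$, dilated by $q$, are nested in $q$. So the inclusions between matched excursions at finitely many times also converge. By \ref{F4}, given $(Y^n(r),h^n(r))$, the later partitions in the $n$th system are those of $\MG^{Y^n(r)}$. By Lemma \ref{L:trunc}, given $(Y(r),h(r))$, the partitions of the excursions of $B^r$ induced by $(B^{r+q})_q$ have the finite-dimensional distributions of the components of $\MG^{Y(r)}$.

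Both partition processes are monotone, so their mergers are determined by their values at rational times. By \eqref{e:surplus}, our edges are drawn from these partitions exactly as in Lemma \ref{L:resample}. This proves the remaining assertions.
\end{proof}

\section{The skeleton and the distances}\label{S:skel}

\subsection{Counting paths}

Fix $t$, $\lambda$ and $K$. Let $\cK^n$ be the core of the $n$th multigraph at time $t$, for a sample of intensity $\lambda$ and with the hubs $i\le K$ as prescribed roots. Give each edge length $1/q_n$. We view $\cK^n$ as a finite rooted metric graph, with nodes and segments enumerated at random. Convergence of such graphs means that the combinatorial type is eventually constant and that the segment lengths converge in $(0,\infty)$. The \emph{size} of a core is the maximum of its total length and its number of segments.

A \emph{pattern} is a finite multigraph with three kinds of vertices: leaves, which must be sent to sample leaves; named vertices, which must be sent to prescribed vertices; and unnamed vertices, of degree at least three. Let $q=q_n+t$. Summing over interior vertices, we find that the expected number of embedded subdivisions of a pattern, with $m_e$ edges along $e$, is at most
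\begin{equation}\label{e:count}
\lambda^{\#\text{leaves}}\prod_{v\text{ named}}\big(qx_v^{(n)}\big)^{\deg v}\prod_{w\text{ unnamed}}q^{\deg w}\sigma_{\deg w}\;\prod_e\frac{(q\sigma_2)^{m_e-1}}{q}.
\end{equation}
Here $q\sigma_2=1+t/q_n$, and $q^k\sigma_k$ is bounded in $n$ for each $k\ge3$. Summing the factor of $e$ over lengths $m_e/q_n\le a$ gives at most $(1+o(1))ae^{a|t|}$. If $t=-T<0$, summing it over all lengths gives $T^{-1}+o(1)$, and $T^{-2}+o(1)$ if each term is weighted by the length.

\begin{lemma}\label{L:count}
The following bounds hold for large $n$, with $C$ independent of $n$, $v$, $\epsilon\le1$ and $T\ge1$.
\begin{enumerate}[label=(\alph*)]
\item The probability that $\cK^n$ has size at most $L$ and has a segment shorter than $\epsilon$ is at most $C\epsilon$.
\item Let $K=0$. The probability that $\cK^n$ has size at most $L$ and contains $v$ is at most $C(c_v^n)^2$. If $v$ is also required to be a node, it is at most $C(c_v^n)^3$.
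\item At time $-T$, the union of the components containing a cycle has expected mass at most $C/T^2$. It contains a given hub with probability at most $C/T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), sum \eqref{e:count} over the finitely many types of core with at most $L$ segments, naming $v$ in (b). For (c), apply \eqref{e:count} to a cycle joined by a path to a leaf or to the hub, and to a cycle through the hub.
\end{proof}

\subsection{Construction of the skeleton}

Let $\cK_r$ be the core of $\bG_{r,t}$ for the sample $\cU_\lambda$, with the excursions containing the hubs $i\le K$ as prescribed roots.

\begin{proposition}[The skeleton]\label{P:skel}
Almost surely, for all sufficiently negative $r$, the graphs $\cK_r$ are subdivisions of one finite rooted multigraph. On each segment, the number of edges divided by $|r|$ converges to a limit in $(0,\infty)$. Let $\cK=\cK^{t,\lambda,K}$ be the resulting metric graph. The rescaled positions of the edges converge, and given $\cK$ these marks, with their times, form a unit-rate Poisson process on $\cK\times(-\infty,t]$. Finally, $\cK^n\to\cK$ in law.
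\end{proposition}

\begin{proof}
For $r<t$, call a non-pendant edge \emph{early} if its time is at most $r$, and \emph{late} otherwise. Let $\cK_r^n$ be the core of the graph obtained from the $n$th multigraph by contracting the early edges. Hanging trees remain hanging trees under contraction. Hence $\cK_r^n$ is also obtained by contracting $\cK^n$ and taking the core. By Proposition \ref{P:graph} and Lemma \ref{L:trunc},
\begin{equation}\label{e:coarse}
\cK_r^n\longrightarrow\cK_r\quad\text{in law, together with the edge times.}
\end{equation}
This convergence is joint in $r$, because $\cK_r$ is a function of $\cK_{r'}$ for $r'<r$, and likewise for $\cK^n_r$.

We claim that $(\cK^n)$ is tight. Let $A_r$ be the event that some component at time $t$ contains both a root and a cycle of early edges. Let $V$ be the union of the components at time $r$ that contain a cycle. Let $m$ be the total mass of the components at time $t$ that contain a root. Given the multigraph, $m$ has mean at most $\lambda S+K\sqrt S$, where $S$ is the sum of the squared component masses. So $m$ is tight by \ref{F3}.

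On $A_r$, either $V$ contains a root, or a late edge joins $V$ to a vertex that is connected to a root outside $V$. Conditioning on the sample, the early edges and the late edges outside $V$, we obtain
\[
\PP(A_r)\le\PP(V\text{ contains a root})+\EE\big[1\wedge\big((t-r)\,m\operatorname{mass}(V)\big)\big].
\]
Lemma \ref{L:count}(c) now gives $\lim_{r\to-\infty}\limsup_n\PP(A_r)=0$.

Off $A_r$, only a forest is contracted in $\cK^n$. Then $\cK^n$ and $\cK_r^n$ have the same late edges, the same leaves and the same number of independent cycles. By \eqref{e:coarse}, the number of segments of $\cK^n$ and its number of late edges are tight. Given the multigraph at time $t$, the edge times are independent and uniform on $[-q_n,t]$. The number of late edges is therefore binomial, with success probability $(t-r)/(q_n+t)$. It follows that the total length of $\cK^n$ is tight. Lemma \ref{L:count}(a) excludes short segments, which proves the claim.

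Let $\cK'$ be a subsequential limit. The edge times converge jointly to a unit-rate Poisson process of marks on $\cK'\times(-\infty,t]$. Cut $\cK'$ at the marks later than $r$, contract each piece to a vertex, turn these marks into edges, and take the core. By \eqref{e:coarse}, the family of graphs so obtained has the law of $(\cK_r)_r$.

For this family, all the almost sure assertions follow from the law of large numbers for Poisson processes, and the limit is $\cK'$ with its marks. They therefore hold for $(\cK_r)_r$, and $\cK'$ has the law of $\cK$.
\end{proof}

The cores $\cK_r$ increase with $t$, $\lambda$ and $K$. So the graphs $\cK^{t,\lambda,K}$ are nested, with consistent lengths and marks. Their union is the skeleton $\bS$. Write $\bS_t$ for $\bS$ cut at the marks later than $t$.

By the preceding proof, two sample points are connected in $\bS_t$ if and only if they lie in the same excursion of $B^t$. The trails of $\bS_t$ between points of $\cU_\lambda$ are finite in number and lie in $\cK^{t,\lambda,0}$. A walk that repeats a segment can be shortened, by the triangle inequality for the $D^i$. Hence $d_t$ is a pseudo-metric, with the value $\infty$ allowed.

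\begin{lemma}[The excursions are blocks]\label{L:block}
Fix $t$. Almost surely, $d_t$ is finite on the sample points of each excursion of $B^t$, and the empirical measures of these points converge weakly in the completion.
\end{lemma}

\begin{proof}
Let $\delta_i$ be the $D^i$-diameter of the set of directions at hub $i$ used by $\cK^{t,\lambda,0}$, with $\delta_i=0$ if there are none. Proposition \ref{P:skel} lets us pass to the limit in Lemma \ref{L:count}(b). Since $1\wedge y\le2(1-e^{-y})$, we get
\begin{equation}\label{e:hubtail}
\EE\Big[\one_{\{\operatorname{size}(\cK^{t,\lambda,0})<L\}}\sum_{i>K}(1\wedge\delta_i)\Big]\le C\sum_{i>K}c_i^2\eta_i(f_1),
\end{equation}
with $C$ independent of $K$. The right side is finite by admissibility. So every trail between sample points has finite decorated length.

Let $u_1,u_2,\dots$ be the sample points of an excursion, ordered by their second coordinate. Their distance matrix is exchangeable. We show that
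\begin{equation}\label{e:nodust}
\inf_{b>1}d_t(u_1,u_b)=0\quad\text{almost surely.}
\end{equation}
For a sample point $u\ne u_2$ of this excursion, take the core of $\bS_t$ with roots $u$ and $u_2$, and consider its segment starting at $u$. Let $\rho_r(u)$ be the decorated length from $u$ to the first mark later than $r$ on this segment, or $\infty$ if there is none. The marks accumulate at $u_1$ as $r\to-\infty$. The decorated length is a finite measure on the segment, with no atom at $u_1$. Hence $\rho_r(u_1)\to0$.

Let $u'$ be the first of $u_3,u_4,\dots$ to fall in the excursion of $B^r$ containing $u_1$. Given $W^0$ and the edges, the triples $(u_1,u',u_2)$ and $(u',u_1,u_2)$ have the same law. So $\rho_r(u')\to0$ in probability.

If $\rho_r(u_1)<\infty$, the corresponding mark separates a tree containing $u_1$ from $u_2$ and from all cycles. The point $u'$ is connected to $u_1$ in $\bS_r$. It therefore lies in this tree and has the same first mark. Thus $d_t(u_1,u')\le\rho_r(u_1)+\rho_r(u')$, which proves \eqref{e:nodust}.

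By de Finetti's theorem, the empirical law of the distances to $u_1,\dots,u_m$ converges for each $m$. The limiting frequency of points farther than $\epsilon$ from $\{u_1,\dots,u_m\}$ has mean $\PP(\min_{a\le m}d_t(u_a,u_{m+1})>\epsilon)$, which tends to zero by \eqref{e:nodust}. Hence the empirical measures are almost surely tight, and they have a unique limit point. The limit has full support, since \eqref{e:nodust} and de Finetti's theorem give positive frequency to every ball around each $u_a$.
\end{proof}

\subsection{Convergence of the distances}

\begin{proposition}\label{P:dist}
Assume \ref{H2}, and fix $\lambda$ and $t_1,\dots,t_p\le t$. In the $n$th MMC, consider the sample points that lie in the core at time $t$, with their mutual distances at times $t_1,\dots,t_p$. This finite array converges in law to the corresponding array for $d_{t_1},\dots,d_{t_p}$. Here $\infty$ is treated as an isolated value.
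\end{proposition}

\begin{proof}
By \ref{H2}, we can choose $k_n\to\infty$ so slowly that
\[
\sum_{v\le k_n}\big|(c_v^n)^2\eta_v^{(n)}(f_\theta)-c_v^2\eta_v(f_\theta)\big|\to0
\]
for all rational $\theta>0$, where $c_v^2\eta_v(f_\theta)=0$ if $c_v=0$. Put $p_v(\theta)=\eta_v^{(n)}(f_\theta)\one_{\{v>k_n\}}$. Then
\begin{equation}\label{e:small}
\max_{v>k_n}c_v^n\to0,\qquad\sum_v(c_v^n)^2p_v(\theta)\to\Phi(\theta)\quad\text{for all }\theta>0.
\end{equation}
Let $G$ be the sampled multigraph at time $t$, let $q=q_n+t$, and drop the superscript in $x_v^{(n)}$. Let $\mathcal C^n$ be the core of $G$ with no prescribed roots. The length of a trail is the sum of the distances that it covers inside the blocks it crosses.

\emph{Step 1: negligible blocks.} Fix $K$. Neglect the distances inside the blocks $v\le k_n$ other than the hubs $i\le K$, and inside the nodes $v>k_n$. Suppose that $\mathcal C^n$ has size at most $L$. Then each block holds at most $2L$ endpoints of core edges, and a trail crosses it at most $L$ times. By Lemma \ref{L:count}(b), on this event, the largest error in a distance, truncated at one, has expectation at most
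\[
C\sum_{i>K}c_i^2\eta_i(f_1)+C\Psi_n(1)\max_{v>k_n}c_v^n+o(1),
\]
with $C$ independent of $K$. By \eqref{e:hubtail}, neglecting the hubs $i>K$ in the limit causes a similar error. These errors vanish as $n\to\infty$ and then $K\to\infty$. So it suffices to prove convergence of the modified distances for fixed $K$.

From now on, count the hubs $i\le K$ that lie on $\mathcal C^n$ as nodes. By Proposition \ref{P:skel}, $\mathcal C^n$ converges to the corresponding graph $\mathcal C\subset\bS$. Let $\ell_e$ be the length of a segment $e$. Let $\nu_e^n$ be the sum of the distances covered inside its interior blocks $v>k_n$.

\emph{Step 2: free vertices.} Call $v$ \emph{free} if its component in $G$ is a tree with no sample leaf. We claim that
\begin{equation}\label{e:free}
\max_{v>k_n}\PP(v\text{ is not free})\to0.
\end{equation}
The probability that $v$ carries a loop or a leaf is at most $qx_v^2+\lambda x_v$. The other edges at $v$ form an independent sample of intensity $qx_v\le1$ in $G-v$. Realize this sample and the original one as parts of a sample of intensity $\lambda+1$.

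Let $N$ be the number of leaves in the core of $G-v$ for this larger sample. Cores are monotone, so Proposition \ref{P:skel} shows that $N$ is tight, uniformly in $v$. If $v$ has no loop and no leaf, and none of these $N$ leaves comes from an edge at $v$, then $v$ is free. Given $N$, the last condition fails with probability at most $Nqx_v$. Now \eqref{e:small} gives \eqref{e:free}.

\emph{Step 3: a switching identity.} For a free vertex $v$ and a core edge $ab$, let $G^{ab,v}$ be obtained by replacing $ab$ with $av$ and $vb$. This inserts $v$ in a segment and changes nothing else in the core. Conversely, bypassing an interior vertex $v$ of a segment leaves $v$ free.

An edge $ab$ has intensity $qx_ax_b$, while the pair $av,vb$ has intensity $q^2x_ax_bx_v^2$. This includes pendant edges, with $x_0=\lambda/q$. Mecke's formula therefore gives, for $v>k_n$,
\begin{equation}\label{e:switch}
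\EE\big[H(G)\one_{\{v\text{ is interior to a segment}\}}\big]=qx_v^2\,\EE\Big[\one_{\{v\text{ is free}\}}\sum_{ab\in\mathcal C^n}H(G^{ab,v})\Big].
\end{equation}
Here $H$ is any bounded function that vanishes when some segment has at most two edges. The switching preserves the set of nodes and segments, so $H$ may depend on their random enumeration.

Let $F$ be a continuous function of $\mathcal C^n$, supported on one combinatorial type and on a compact set of positive lengths. Fix $\theta_e>0$ for each segment. For $z\in[0,1]$, put
\[
\Pi_z=\prod_e\Big(e^{-(1-z)\ell_e\Phi(\theta_e)}\prod_{v\text{ interior to }e}\big(1-zp_v(\theta_e)\big)\Big),\qquad g_n(z)=\EE[F\,\Pi_z].
\]
Differentiate, and apply \eqref{e:switch} to each term in which a factor $1-zp_v(\theta_e)$ has been differentiated. The segment $e$ has $q_n\ell_e$ edges. Inserting $v$ increases $\ell_e$ by $1/q_n$, which changes $F$ and the exponential factor by $o(1)$. Thus, uniformly in $z$,
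\[
g_n'(z)=\sum_e\EE\Big[F\,\Pi_z\,\ell_e\Big(\Phi(\theta_e)-\sum_vqq_nx_v^2\,p_v(\theta_e)\one_{\{v\text{ is free}\}}\Big)\Big]+o(1).
\]
This tends to zero by \eqref{e:small} and \eqref{e:free}. Given $G$, the points used in different blocks are independent. So $g_n(1)-g_n(0)\to0$ reads
\[
\EE\Big[F(\mathcal C^n)e^{-\sum_e\theta_e\nu_e^n}\Big]\longrightarrow\EE\Big[F(\mathcal C)e^{-\sum_e\ell_e\Phi(\theta_e)}\Big].
\]
Hence $(\mathcal C^n,(\nu_e^n)_e)$ converges in law to $(\mathcal C,(\nu(e))_e)$.

\emph{Step 4: conclusion.} Given $G$, the distances between edge endpoints in hub $i$ have law $\eta_i^{(n)}\to\eta_i$. The edge times are independent and uniform. These data are conditionally independent of each other and of the $\nu_e^n$. So they converge jointly to the $D^i$ and to the Poisson marks.

A trail between leaves uses whole segments. The modified distance at time $t_j$ is therefore a minimum, over the finitely many trails whose segments have no edge later than $t_j$, of a sum of variables $\nu_e^n$ and hub distances. It converges to the same expression in the limit.
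\end{proof}

\begin{proof}[Proof of Theorem \ref{T:enc} and of the sufficiency in Theorem \ref{T:conv}]
Suppose first that \ref{H2} holds for our finite vectors. For a polynomial of degree $k$, sum $\phi$ over the $k$-tuples of distinct sample points that lie in a common block, and divide by $\lambda^k$. Given the configuration, this estimator has mean $\langle\bM,\phi\rangle$. For $\lambda\ge1$, its variance is at most $C\lambda^{-1}(1+S)^k$, where $S$ is the sum of the squared masses.

By \ref{F3}, the estimator approximates the polynomial as $\lambda\to\infty$, uniformly in $n$. It also does so in the encoded configuration. Indeed, Lemma \ref{L:block} applies to each excursion, and the short excursions contribute little in conditional mean given $W^0$. Proposition \ref{P:dist} thus gives joint convergence of all polynomials at finitely many times. This is convergence of the finite-dimensional distributions in $\mathbb X$.

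By Lemma \ref{L:feller}, applied from time $r$, the limit is an MMC, it has a c\`adl\`ag modification, and the convergence holds in the Skorokhod topology on $[r,\infty)$. Shifting time by a convergent sequence then covers general $\tau$ and $q_n$.

For infinite configurations, keep only the first $K_n$ blocks. If $K_n$ grows fast enough, \ref{H1} and \ref{H2} are preserved. By the proof of Lemma \ref{L:feller}, we may also ensure that the two processes stay within $1/n$ of each other up to time $2q_n$, with probability at least $1-1/n$. This proves the sufficiency.

To finish Theorem \ref{T:enc}, we must realize each admissible $\vartheta$ in \ref{H2}. Take finite vectors from \ref{F3}. Let $k_n\to\infty$ so slowly that $\sum_{v\le k_n}|(c_v^n)^2-c_v^2|\to0$ and $a_n:=\sum_{v>k_n}(c_v^n)^2\to\infty$. Give the hubs $i\le k_n$ the laws $\eta_i$, and let the other blocks $v\le k_n$ be points.

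Give each remaining block the law of the matrix $D_{ab}=R_a+R_b$, $a\ne b$, where the $R_a$ are independent and $\EE e^{-\theta R_a}=e^{-\Phi(\theta)/(2a_n)}$. This law is a limit of shapes of finite stars, so it lies in $\mathcal S$. These blocks contribute $a_n(1-e^{-\Phi(\theta)/a_n})\to\Phi(\theta)$ to $\Psi_n(\theta)$. Approximating each of the finitely many laws by the shape of a block gives \ref{H2}.

The formula in the canonical case follows from Proposition \ref{P:skel}, since geodesics between sample points lie in the core.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:graph}]
Replace each vertex by $N_n$ equally weighted points at mutual distance $\sigma_2$. Take $N_n\to\infty$ so fast that, with probability tending to one, no two edge endpoints coincide before time $2q_n$. The MMC distances then differ from the rescaled graph distances by at most $\sigma_2$. The shapes converge to that of a point, and $\Psi_n(\theta)=\sigma_2^{-1}(1-1/N_n)(1-e^{-\theta\sigma_2})\to\theta$.
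\end{proof}

\section{The encoding describes every eternal MMC}\label{S:all}

We first show that the parameter can be read from the process near $-\infty$.

\begin{proposition}[Behavior at $-\infty$]\label{P:entrance}
Under $\PP_\vartheta$, the following limits hold in probability as $T\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item Let $H_i$ be the block of $\bM(-T)$ that corresponds to the excursion containing hub $i$. Then $T\operatorname{mass}(H_i)\to c_i$, and the shape of $H_i$ tends to $\eta_i$. Any two given hubs eventually lie in different excursions.
\item $T^2\langle\bM(-T),f_\theta\rangle\to\Psi(\theta)$ for each $\theta>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\tau=0$. The measure of a set of points or pairs is a limiting frequency in the sample. Its expectation is the expected number of such points or ordered pairs in $\cU_1$. By Proposition \ref{P:skel} and Fatou's lemma, the bounds obtained from \eqref{e:count} apply to $\bS_{-T}$. Writing $\ell$ for the length distance in $\bS_{-T}$, they give:
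\begin{enumerate}[label=(\roman*)]
\item The pairs lying in a common component with a cycle have expected measure $O(T^{-3})$. The integral of $\ell$ over connected pairs has mean at most $T^{-2}$. The pairs joined by a path through hub $j$ have expected measure at most $c_j^2T^{-2}$.
\item The component of hub $i$ has a cycle with probability $O(T^{-1})$. When it is a tree, the pairs of points that reach hub $i$ along the same direction have expected measure $O(T^{-3})$.
\item The integral over $H_i$ of the $\ell$-distance to hub $i$ has mean at most $c_iT^{-2}$. The points joined to hub $i$ by a path through hub $j$ have expected measure at most $c_ic_j^2T^{-2}$.
\end{enumerate}
For the two $O(T^{-3})$ bounds, note that every relevant pattern has at least three segments.

(a) Let $(g,d)$ be the excursion of $B^{-T}$ containing $\xi_i'$. We have
\[
0\le B^{-T}(\xi_i'-)=W^0(\xi_i'-)-W^0(g)-T(\xi_i'-g).
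\]
Since $W^0$ is c\`adl\`ag, this forces $T(\xi_i'-g)\to0$ and $B^{-T}(\xi_i')\to c_i$. Right-continuity then gives $T(d-\xi_i')\to c_i$. This proves the assertions about masses and distinct hubs.

Take the first $k$ sample points of $H_i$, whose mass is of order $1/T$. By (ii), with probability tending to one the component is a tree and these points reach the hub along distinct directions. By (iii), the decorated length from a point to the hub, truncated at one, has expected integral at most $2c_i\Psi(1)T^{-2}$ when the component is a tree. So these $k$ decorated lengths tend to zero in probability.

The distance matrix of the $k$ points therefore converges in law to the restriction of $\eta_i$. Apply this to $2k$ points, and use the independence of disjoint restrictions under $\eta_i$. The integral of a test function $\phi$ against the shape of $H_i$ then has mean tending to $\eta_i(\phi)$ and variance tending to zero.

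(b) Let $Q=T^2\langle\bM(-T),f_\theta\rangle$, and let $Q^0$ be the same quantity with all the $D^i$ set to zero. By (i), components with a cycle contribute $o(1)$ in mean to both.

By (a), the blocks $H_i$ with $i\le K$ contribute $\sum_{i\le K}c_i^2\eta_i(f_\theta)+o(1)$ to $Q$, and $o(1)$ to $Q^0$. By (i) and the subadditivity of $1-e^{-\theta y}$, the other trees contribute to $Q-Q^0$ a non-negative amount of mean at most $\sum_{i>K}c_i^2\eta_i(f_\theta)$. It remains to prove that $Q^0\to\Phi(\theta)$.

Cut $\bS_{-T}$ at the points of a Poisson process of intensity $\theta\nu$. Let $R$ be $T^2$ times the measure of the connected pairs that these cuts separate. A path $\gamma$ is uncut with conditional probability $e^{-\theta\nu(\gamma)}$. By (i),
\begin{equation}\label{e:QR}
\EE\big|Q^0-\EE[R\mid\bS,\nu]\big|\to0.
\end{equation}
Given only the skeleton, an arc of length $a$ is uncut with probability $e^{-a\Phi(\theta)}$, independently over disjoint arcs. So the set of cuts is a Poisson process of rate $\Phi(\theta)$. By Proposition \ref{P:skel}, it has the same joint law with the cores of $\bS_{-T}$ as the set of marks with times in $(-T-\Phi(\theta),-T]$. Therefore $R$ has the law of
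\[
T^2\big(\sigma_2(\bX(-T))-\sigma_2(\bX(-T-\Phi(\theta)))\big).
\]
By \ref{F2}, $\sigma_2(\bX(-T))=T^{-1}+o(T^{-2})$, so $R\to\Phi(\theta)$ in probability. Also $R\ge0$, and $\EE R\le\Phi(\theta)$ by (i). Hence $R\to\Phi(\theta)$ in $L^1$, and \eqref{e:QR} completes the proof.
\end{proof}

\begin{lemma}[Compactness of the parameters]\label{L:compact}
Assume \ref{H1}, and suppose that $\bM^{(n)}(q_n+t)$ converges in law in $\mathbb X$ for each rational $t$. Then every subsequence has a further subsequence along which \ref{H2} holds for an admissible $\vartheta$.
\end{lemma}

\begin{proof}
Suppose first that
\begin{equation}\label{e:tight}
\lim_{\theta\downarrow0}\limsup_n\Psi_n(\theta)=0.
\end{equation}
Each $\Psi_n$ is a Bernstein function. Along a subsequence they converge to a finite Bernstein function $\Psi$ with $\Psi(0+)=0$. Enumerate the blocks by decreasing mass. For each hub $i$,
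\[
(x_i^{(n)}/\sigma_2)^2\,\eta_i^{(n)}(f_\theta)\le\Psi_n(\theta),
\]
so the shapes $\eta_i^{(n)}$ are tight. Along a further subsequence they converge to some $\eta_i\in\mathcal S$. For each $K$, the function $\Psi-\sum_{i\le K}c_i^2\eta_i(f_\cdot)$ is a limit of Bernstein functions. Letting $K\to\infty$, we see that $\Phi=\Psi-\sum_ic_i^2\eta_i(f_\cdot)$ is a Bernstein function with $\Phi(0+)=0$. This gives \ref{H2}.

Now suppose that \eqref{e:tight} fails. Each $\Psi_n$ is continuous and vanishes at zero. So along a subsequence there are $\theta_n\to0$ and $\delta>0$ with $\Psi_n(\theta_n)=\delta$. In every initial block, replace the metric $d$ by $1\wedge\theta_nd$. The new exponents satisfy
\[
\widetilde\Psi_n(1)\ge(1-e^{-1})\delta,\qquad\widetilde\Psi_n(\theta)\le2\delta\theta.
\]
The first paragraph applies to them. By the sufficiency in Theorem \ref{T:conv}, the modified processes $\widetilde{\bM}^{(n)}$ converge along a subsequence to an encoded process with $\widetilde\Psi(1)>0$.

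On the other hand, their distances are at most $\theta_n$ times the original ones. For rational $t$, the assumed convergence in law gives
\[
\langle\widetilde{\bM}^{(n)}(q_n+t),f_1\rangle\le\langle\bM^{(n)}(q_n+t),f_{\theta_n}\rangle\longrightarrow0\quad\text{in probability.}
\]
This contradicts Proposition \ref{P:entrance}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:class}]
We follow the reverse martingale scheme of \cite{AL}. Let $\bM$ be an eternal MMC, and consider the MMC started at time $-n$ from $\bM(-n)$. Almost surely, its finite-dimensional distributions at rational times converge to those of $\bM$ conditioned on the tail $\sigma$-field.

By \ref{F2}, almost surely either the masses are constant, or the configurations $\bM(-n)$ satisfy \ref{H1} with $q_n=n$. In the second case, Lemma \ref{L:compact} and the sufficiency in Theorem \ref{T:conv} show that the conditional law is some $\PP_\vartheta$.

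In the first case there is at most one block, say of mass $y$. Given $\bM(-n)$, the state $\bM(t)$ results from a Poisson$((n+t)y^2/2)$ number of independent gluings. The total variation distance between these Poisson laws for $t$ and for $t+1$ tends to zero as $n\to\infty$. So, given the tail, $\bM(t)$ and $\bM(t+1)$ have the same law.

The bounded process $\langle\bM(t),e^{-D_{12}}\rangle$ is non-decreasing, and must therefore be constant. If $\bM(t)$ were not a point, then with positive probability two distinct points would be glued before time $t+1$. This would strictly increase the polynomial, because the measure has full support. Hence $\bM(t)$ is a point.

We have shown that every eternal MMC is a mixture of the listed laws, and that every extreme one is in the list. The constant processes are clearly extreme. Under $\PP_\vartheta$, by \ref{F2} and Proposition \ref{P:entrance}, the configurations $\bM(-n)$ almost surely satisfy \ref{H1} and \ref{H2} with parameter $\vartheta$, along a deterministic subsequence. So the conditional law given the tail is $\PP_\vartheta$ itself, and the tail is trivial. The same limits recover $(\kappa,\tau,\bc)$, the multiset of pairs $(c_i,\eta_i)$ and the function $\Psi$, and hence $\Phi$.
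\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{T:conv}]
Suppose that the processes converge. By Lemma \ref{L:compact}, every subsequence has a further subsequence along which \ref{H2} holds. The limit law is then the corresponding $\PP_\vartheta$. By Theorem \ref{T:class}, neither $\Psi$ nor the multiset of pairs $(c_i,\eta_i)$ depends on the subsequence. Hence \ref{H2} holds along the whole sequence.
\end{proof}

\section{Related results and open problems}\label{S:related}

Encodings of the masses by a tilted path were obtained in \cite{BM16,Lim,MR}. The first of these papers also treats the surplus counts of the standard augmented MC.

At a fixed time, scaling limits for the graph distance are known for the Erd\H os--R\'enyi graph \cite{ABG}, for $\kappa=0$ \cite{BHS}, and in a general regime with compact limits \cite{BDW}. The coalescence of inhomogeneous graphs as metric spaces is also the subject of the thesis \cite{Fri}.

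The universality theorems of \cite{BBSW,BDHS} replace vertices by small metric spaces. They give sufficient conditions under which the distances average out at a fixed time. That situation corresponds here to a linear $\Phi$ and to hubs that are points. Theorem \ref{T:conv} identifies exactly when this averaging occurs, and what replaces it otherwise. Replacing branch points by other spaces is familiar from looptrees \cite{CK} and decorated stable trees \cite{SSS}. Theorem \ref{T:class} shows that, together with subordination, it accounts for all the freedom in an eternal MMC.

Our topology is of Gromov--Prokhorov type. It is weaker than the Gromov--Hausdorff--Prokhorov topology used in \cite{ABG,BDW,BM23,Ros}, and we make no claim about compactness or diameters. Conditions \ref{H1} and \ref{H2} cannot control these, since they do not see parts of a block that have very small measure. For which admissible $\vartheta$ are the blocks of $\bM(t)$ compact, and what are their fractal dimensions in terms of $\Phi$ and the $\eta_i$?

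\begin{thebibliography}{99}
\bibitem{ABG} L. Addario-Berry, N. Broutin and C. Goldschmidt, \emph{The continuum limit of critical random graphs}, Probab. Theory Related Fields 152 (2012).
\bibitem{Ald} D. Aldous, \emph{Brownian excursions, critical random graphs and the multiplicative coalescent}, Ann. Probab. 25 (1997).
\bibitem{AL} D. Aldous and V. Limic, \emph{The entrance boundary of the multiplicative coalescent}, Electron. J. Probab. 3 (1998).
\bibitem{AP} D. Aldous and J. Pitman, \emph{The standard additive coalescent}, Ann. Probab. 26 (1998).
\bibitem{BBSW} S. Bhamidi, N. Broutin, S. Sen and X. Wang, \emph{Scaling limits of random graph models at criticality: universality and the basin of attraction of the Erd\H os--R\'enyi random graph}, arXiv:1411.3417.
\bibitem{BBW} S. Bhamidi, A. Budhiraja and X. Wang, \emph{The augmented multiplicative coalescent, bounded size rules and critical dynamics of random graphs}, Probab. Theory Related Fields 160 (2014).
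\bibitem{BDHS} S. Bhamidi, S. Dhara, R. van der Hofstad and S. Sen, \emph{Universality for critical heavy-tailed network models: metric structure of maximal components}, Electron. J. Probab. 25 (2020).
\bibitem{BHS} S. Bhamidi, R. van der Hofstad and S. Sen, \emph{The multiplicative coalescent, inhomogeneous continuum random trees, and new universality classes for critical random graphs}, Probab. Theory Related Fields 170 (2018).
\bibitem{BDW} N. Broutin, T. Duquesne and M. Wang, \emph{Limits of multiplicative inhomogeneous random graphs and L\'evy trees: limit theorems}, Probab. Theory Related Fields 181 (2021).
\bibitem{BM16} N. Broutin and J.-F. Marckert, \emph{A new encoding of coalescent processes: applications to the additive and multiplicative cases}, Probab. Theory Related Fields 166 (2016).
\bibitem{BM23} N. Broutin and J.-F. Marckert, \emph{Convex minorant trees associated with Brownian paths and the continuum limit of the minimum spanning tree}, arXiv:2307.12260.
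\bibitem{CL} J. Corujo and V. Limic, \emph{A dynamical approach to spanning and surplus edges of random graphs}, arXiv:2305.04716.
\bibitem{CK} N. Curien and I. Kortchemski, \emph{Random stable looptrees}, Electron. J. Probab. 19 (2014).
\bibitem{Fri} N. Frilet, \emph{Metric coalescence of homogeneous and inhomogeneous random graphs}, Ph.D. thesis, Universit\'e Grenoble Alpes, 2021.
\bibitem{GPW} A. Greven, P. Pfaffelhuber and A. Winter, \emph{Convergence in distribution of random metric measure spaces ($\Lambda$-coalescent measure trees)}, Probab. Theory Related Fields 145 (2009).
\bibitem{Lim} V. Limic, \emph{The eternal multiplicative coalescent encoding via excursions of L\'evy-type processes}, Bernoulli 25 (2019).
\bibitem{MR} J. B. Martin and B. R\'ath, \emph{Rigid representations of the multiplicative coalescent with linear deletion}, Electron. J. Probab. 22 (2017).
\bibitem{Ros} R. Rossignol, \emph{Scaling limit of dynamical percolation on critical Erd\H os--R\'enyi random graphs}, Ann. Probab. 49 (2021).
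\bibitem{SSS} D. S\'enizergues, S. \"O. Stef\'ansson and B. Stufler, \emph{Decorated stable trees}, Electron. J. Probab. 28 (2023).
\end{thebibliography}

\end{document}
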